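\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\newcommand{\eps}{\epsilon}
\newcommand{\nume}{\mathrm{e}}

\title[Seymour's conjecture: random graphs and the pigeonhole principle]{Seymour's second neighbourhood conjecture:\\ random graphs and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz, Gir\~ao, Granet and Kronenberg proved that, if $p<1/2$, then a.a.s.\ each orientation of $G(n,p)$ has a vertex with at least as many second outneighbours as outneighbours.
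We give a much simpler proof, which groups the vertices by approximate outdegree and then counts edges once.
It quotes only Chernoff's bound, and it covers every $p=p(n)$ with $\limsup p<1/2$.
For fixed $p\in(0,1/2)$, the same argument shows that all but $O(\log^2n)$ vertices have this property, which is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be a vertex of an oriented graph, that is, of a finite simple graph in which each edge has been given one direction.
Its \emph{outneighbourhood} $N_1(v)$ and its \emph{second outneighbourhood} $N_2(v)$ consist of the vertices at directed distance exactly one and exactly two from $v$, respectively.
When $|N_2(v)|\geq|N_1(v)|$, one calls $v$ a \emph{Seymour vertex}, after the following conjecture of Seymour (see~\cite{DL95}).

\begin{conjecture}\label{conj:Seymour}
In each non-empty oriented graph, at least one vertex is a Seymour vertex.
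\end{conjecture}

Fisher~\cite{F96} settled the case of tournaments, for which Havet and Thomass\'e~\cite{HT00} found a second proof.
A proof of the full conjecture was recently released by OpenAI~\cite{OAI26}, and a shorter one by Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT26}.
The latter takes from~\cite{OAI26} a reduction to an inequality about sets of vertices, and continues with an induction over oriented supergraphs which relies on submodularity and Hall's theorem.
We use nothing from these proofs.

\subsection{Orientations of random graphs}

Our subject is the binomial random graph $G(n,p)$, for which far less is needed.
As usual, an event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.
Cohn, Godbole, Wright Harkness and Zhang~\cite{CGHZ16} studied Seymour vertices in random orientations of $G(n,p)$.
Botler, Moura and Naia~\cite{BMN23} were able to handle all orientations simultaneously when $\limsup p<1/4$.
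Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK25} then raised $1/4$ to $1/2$, and showed that the same statement for any fixed $p\in(1/2,1)$ is equivalent to Conjecture~\ref{conj:Seymour}.
The purpose of this note is to give a simple proof of their main theorem.

\begin{theorem}[\cite{EGGK25}]\label{thm:main}
Suppose that $p=p(n)$ satisfies $\limsup_{n\to\infty}p<1/2$.
Then a.a.s.\ $G(n,p)$ has no orientation without a Seymour vertex.
\end{theorem}

The idea is as follows.
Suppose that a vertex $v$ of outdegree $d$ has a large set $A$ of outneighbours, each of outdegree at least about $d$.
All edges directed out of these vertices end in $S\coloneqq N_1(v)\cup N_2(v)$, and a random graph has room for only about $p|A||S|$ such edges.
So $|S|$ is at least about $d/p>2d$, and $v$ is a Seymour vertex.

This count is not new: versions of it appear in~\cite{BMN23} and in~\cite[Claim~2]{EGGK25}.
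The difficulty lies in finding $v$ and $A$.
In~\cite{EGGK25}, the outdegrees in $A$ are required to be at least $d$.
Such a pair need not exist, so a second argument is needed for the remaining, nearly acyclic, orientations, and small values of $p$ are left to~\cite{BMN23}.
Our observation is that the outdegrees in $A$ only have to be at least $(1-\eps)d$.
Up to a factor of $1-\eps$ there are just $O(\log n)$ different outdegrees, so the pigeonhole principle provides $v$ and $A$, whatever the orientation.

\subsection{The number of Seymour vertices}

The pigeonhole principle can be applied inside any large set of vertices.
The argument therefore gives the following stronger statement at no extra cost.

\begin{theorem}\label{thm:most}
Let $p=p(n)$ and $\eps=\eps(n)$ lie in $(0,1)$.
Then a.a.s., in each orientation of $G(n,p)$, all but at most $80\eps^{-3}p^{-1}\log^2n$ vertices $v$ satisfy
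\begin{equation}\label{eq:good}
|N_1(v)|\leq(p+2\eps)\,|N_1(v)\cup N_2(v)|.
\end{equation}
\end{theorem}

If $p+2\eps\leq1/2$, then \eqref{eq:good} makes $v$ a Seymour vertex.
Thus, for fixed $p\in(0,1/2)$, only $O(\log^2n)$ vertices can fail to be Seymour vertices.
This is the correct order of magnitude.

\begin{proposition}\label{prop:sharp}
For fixed $p\in(0,1)$, a.a.s.\ $G(n,p)$ has an orientation in which $\Omega(\log^2n)$ vertices are not Seymour vertices.
\end{proposition}

Theorem~\ref{thm:most} also leads quickly to the result of~\cite{EGGK25} on a conjecture of Sullivan, as we explain in Appendix~\ref{app:Sullivan}.

\section{Proofs}

Logarithms are natural, and $n$ is always taken to be large.
We write $d^+(v)\coloneqq|N_1(v)|$.
For a graph $G$, we denote by $G[S]$ the subgraph induced by $S$ and by $e(S)$ its number of edges.

\subsection{Orientations of random graphs}

The only result that we quote is Chernoff's bound, in two standard forms (see~\cite[Section~2.1]{JLR}).

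\begin{lemma}\label{lem:Chernoff}
If $X\sim\mathrm{Bin}(m,p)$ and $\eps>0$, then
\[
\mathbb{P}[X\geq(p+\eps)m]\leq\nume^{-2\eps^2m}
\qquad\text{and}\qquad
\mathbb{P}[X\leq mp/2]\leq\nume^{-mp/8}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Set $k\coloneqq8\eps^{-2}\log n$.
We first record two routine facts.

\begin{claim}\label{claim:random}
The following hold a.a.s.\ for $G\sim G(n,p)$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item\label{item:upper} If $A\subseteq S\subseteq V(G)$ and $|A|\geq k$, then at most $(p+\eps)|A||S|$ edges of $G[S]$ meet $A$.
\item\label{item:lower} If $U\subseteq V(G)$ and $|U|\geq5k/p$, then $e(U)\geq k|U|$.
\end{enumerate}
\end{claim}

\begin{claimproof}
The number of edges in \ref{item:upper} is binomial with at most $|A||S|$ trials, and the one in \ref{item:lower} is binomial with mean $p\binom{|U|}{2}\geq2p|U|^2/5\geq2k|U|$.
By Lemma~\ref{lem:Chernoff}, a given pair $(A,S)$ fails with probability at most $\nume^{-2\eps^2k|S|}=n^{-16|S|}$, and a given set $U$ with probability at most $\nume^{-k|U|/4}\leq n^{-2|U|}$.
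There are at most $n^{2s}$ pairs with $|S|=s$ and at most $n^s$ sets with $|U|=s$, so the total probability of failure is at most $\sum_{s\geq1}(n^{-14s}+n^{-s})=o(1)$.
\end{claimproof}

Take any orientation of a graph $G$ with these two properties, and call a vertex \emph{bad} if it violates \eqref{eq:good}.
A bad vertex $v$ has $1\leq d^+(v)<n$, so grouping the bad vertices by the value of $\lfloor\eps^{-1}\log d^+(v)\rfloor$ produces at most $2\eps^{-1}\log n$ classes.
Any two vertices $v,w$ of the same class satisfy $d^+(w)\geq\nume^{-\eps}d^+(v)\geq(1-\eps)d^+(v)$.

Suppose that more than $80\eps^{-3}p^{-1}\log^2n$ vertices are bad.
Then some class $U$ has size at least $5k/p$.
By \ref{item:lower} and averaging, there is some $v\in U$ for which $A\coloneqq N_1(v)\cap U$ has size at least $k$.
Every edge with its tail in $A$ has its head in $S\coloneqq N_1(v)\cup N_2(v)$, so \ref{item:upper} gives
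\[
(1-\eps)d^+(v)|A|\leq\sum_{w\in A}d^+(w)\leq(p+\eps)|A||S|.
\]
Hence $d^+(v)\leq(p+\eps)|S|+\eps d^+(v)\leq(p+2\eps)|S|$.
But $v$ is bad, a contradiction.
\end{proof}

For fixed $p\in(0,1/2)$, Theorem~\ref{thm:main} is now immediate.
To allow all $p=p(n)$, we add a few lines about very sparse graphs.
They are a special case of the argument for wheel-free graphs in~\cite[Section~2]{BMN23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$ such that $p+2\eps\leq1/2$ for all large $n$.
If $p\geq(\log^3n)/n$, then Theorem~\ref{thm:most} shows that a.a.s., in each orientation, all but $o(n)$ vertices are Seymour vertices.

If $p<(\log^3n)/n$, then $n^4p^5=o(1)$, so by Markov's inequality a.a.s.\ no edge lies in two triangles.
Given any orientation, let $v$ have minimum outdegree; we may assume that $d^+(v)>0$.
The edges inside $N_1(v)$ form a matching, so some $w\in N_1(v)$ has no outneighbour in $N_1(v)$.
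Then $N_1(w)\subseteq N_2(v)$, and so $|N_2(v)|\geq d^+(w)\geq d^+(v)$.
\end{proof}

\subsection{The number of Seymour vertices}

To show that the bound $O(\log^2n)$ is tight, we direct all edges backwards along a suitable ordering, a device used in~\cite{EGGK25} for $p>1/2$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $t$ be the largest integer with $(3/p)^t\leq n^{1/3}$, so that $t=\Theta(\log n)$, $3^t\leq n^{1/3}$ and $p^t\geq n^{-1/3}$.
Fix disjoint sets $L_1,\ldots,L_t$ of $t$ vertices each, and let $L$ be their union.
The number of common neighbours of $L_i$ outside $L$ has distribution $\mathrm{Bin}(n-t^2,p^t)$, so by Lemma~\ref{lem:Chernoff} it is a.a.s.\ at least $n^{2/3}/4$ for all $i$.
Since $\sum_{i\leq t}3^it=o(n^{2/3})$, we can then greedily pick disjoint sets $B_1,\ldots,B_t$ outside $L$ such that $B_i$ consists of $3^it$ common neighbours of $L_i$.

Order the vertices so that the sets $B_1,L_1,\ldots,B_t,L_t$ come first, one after another, and direct each edge towards its earlier end.
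If $v\in L_i$, then $B_i\subseteq N_1(v)$, while the vertices of $N_2(v)$ precede $v$ and lie outside $B_i$.
Therefore
\[
|N_2(v)|\leq it+\sum_{j=1}^{i-1}3^jt<3^it\leq|N_1(v)|,
\]
and none of the $t^2$ vertices of $L$ is a Seymour vertex.
\end{proof}

\section{Concluding remarks}

Since $\eps$ may depend on $n$ in Theorem~\ref{thm:most}, the proof still works when $p$ approaches $1/2$ slowly.
Indeed, if $1/4\leq p\leq1/2-14(n^{-1}\log^2n)^{1/3}$ and $\eps\coloneqq(1/2-p)/2$, then the number of exceptional vertices is less than $n$, and the conclusion of Theorem~\ref{thm:main} follows.

Beyond $1/2$, Seymour vertices can be rare.
Fix $p>1/2$, and direct each edge of $G(n,p)$ towards its end with the smaller label.
Vertex $i$ can only be a Seymour vertex if it is non-adjacent to at least half of $1,\ldots,i-1$.
By Lemma~\ref{lem:Chernoff}, this has probability at most $\nume^{-2(p-1/2)^2(i-1)}$, so the expected number of Seymour vertices is bounded.
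It would be good to understand the transition between the two regimes.

\begin{question}
When $p=1/2+o(1)$, what is the typical minimum number of Seymour vertices over all orientations of $G(n,p)$?
\end{question}

\appendix

\section{Sullivan's conjecture for random graphs}\label{app:Sullivan}

A vertex $v$ of indegree $d^-(v)$ is a \emph{Sullivan vertex} if $|N_2(v)|\geq d^-(v)$.
Sullivan~\cite{Sullivan} conjectured that such a vertex exists in each oriented graph.
The counterpart of Theorem~\ref{thm:main} was proved in the appendix of~\cite{EGGK25}.

\begin{theorem}[\cite{EGGK25}]\label{thm:Sullivan}
Suppose that $p=p(n)$ satisfies $\limsup_{n\to\infty}p<1/2$.
Then a.a.s.\ $G(n,p)$ has no orientation without a Sullivan vertex.
\end{theorem}

We deduce this from Theorem~\ref{thm:most} by averaging.
For very sparse graphs we use a result of Ai, Gerke, Gutin, Wang, Yeo and Zhou~\cite[Section~3]{AGGWYZ23}: an oriented graph with fewer transitive triangles than edges has a Sullivan vertex.

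\begin{proof}[Proof of Theorem~\ref{thm:Sullivan}]
Let $G\sim G(n,p)$, and let $m$ be its number of edges.
If $p<(\log^3n)/n$, then, as before, a.a.s.\ no edge lies in two triangles, so $G$ has at most $m/3$ triangles.
The result just quoted applies unless $m=0$, in which case all vertices are Sullivan vertices.

Suppose instead that $p\geq(\log^3n)/n$, and fix $\eps>0$ such that $p+2\eps\leq1/(2+\eps)$ for all large $n$.
By Theorem~\ref{thm:most}, a.a.s.\ each orientation of $G$ has a set $W$ of $o(n)$ vertices outside which $|N_2(v)|\geq(1+\eps)d^+(v)$.
As $np/\log n\to\infty$, a.a.s.\ all degrees in $G$ are $(1+o(1))np$ (by~\cite[Corollary~2.3]{JLR} and a union bound), so only $o(m)$ edges meet $W$.
Thus
\[
\sum_{v\in V(G)}|N_2(v)|\geq(1+\eps)\sum_{v\notin W}d^+(v)\geq(1+\eps-o(1))m>m=\sum_{v\in V(G)}d^-(v),
\]
and some vertex $v$ satisfies $|N_2(v)|>d^-(v)$.
\end{proof}

\end{document}
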